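\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}

\title{Resonant frequencies and blow-up estimates for close-to-touching resonators in two dimensions, uniformly in the contrast and the distance}
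\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional Helmholtz system for $N$ resonators of general shape, with density contrast $\delta$ and gaps of width about $\varepsilon$. We assume no symmetry and no relation between $\delta$ and $\varepsilon$. We prove that there are exactly $N$ subwavelength resonant frequencies and determine them with uniform error bounds. One solves a logarithmic equation. The others are given by a resistor network, and their squares are of order $\delta/(\sqrt\varepsilon+\delta|\ln\delta|)$, so they saturate as the gaps close. The gradients of the corresponding modes are of the exact order $(\sqrt\varepsilon+\delta)^{-1}(\sqrt\varepsilon+\delta|\ln\delta|)^{-1}$. We also find the optimal blow-up rate of the first mode.
\end{abstract}

\section{Introduction}

An inclusion that is much lighter and more compressible than its surroundings resonates at wavelengths far larger than its diameter. The standard example is an air bubble in water, analyzed rigorously in \cite{AFGLZ}. When several such resonators nearly touch, their frequencies separate and the field concentrates in the gaps. Two small parameters govern these effects: the density contrast $\delta$ and the gap width $\varepsilon$.

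In three dimensions, this problem was studied for two spheres by Ammari, Davies and Yu \cite{ADY}, for two convex bodies by Li and Zhao \cite{LZhao}, and for clusters and chains of spheres in \cite{LZhang,GLZ}. The work closest to ours is that of Dong, Li and Xu \cite{DLX}, who treated two mirror-symmetric resonators in the plane. They found one frequency with $\omega_1^2|\ln\omega_1|$ of order $\delta$ and another with $\omega_2^2$ of order $\delta/\sqrt\varepsilon$. They showed that the gradient of the second mode is of order $1/\varepsilon$, and bounded the gradient of the first in terms of its boundary values. See \cite{LXY} for planar elasticity. These analyses treat each mode as nearly constant on each resonator. Accordingly, either $\delta\to0$ is taken first or $\varepsilon$ is tied to $\delta$. The formula for $\omega_2$ cannot hold for all small $\varepsilon$, as its value leaves the subwavelength range when $\varepsilon$ reaches $\delta^2$. To our knowledge, the behavior of the resonances beyond this point has not been determined.

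In this paper we treat all small $\delta$ and $\varepsilon$ at once, for any number of planar resonators and without symmetry. Theorem \ref{thm:freq} shows that a fixed half-disk about the origin contains exactly $N$ resonant frequencies, and gives their asymptotics. For a pair, the second one satisfies
\[
\omega_2^2=v_b^2\Big(\frac1{|D_1|}+\frac1{|D_2|}\Big)\frac{\pi\delta}{\sqrt{\lambda\varepsilon}+2\delta|\ln(\sqrt\varepsilon+\delta)|}\,(1+o(1)),
\]
where $v_b$ is the interior wave speed and $\lambda$ is the average of the two curvatures at the gap. Hence the formula of \cite{DLX} is asymptotically correct precisely when $\sqrt\varepsilon\gg\delta|\ln\delta|$. For narrower gaps, $\omega_2$ saturates at the order $|\ln\delta|^{-1/2}$. The static counterpart of this effect is classical. The conductance of a thin gap goes back to Keller \cite{Keller}. Its saturation at finite contrast was found by Batchelor and O'Brien \cite{BO} for spheres, and analyzed for circular cylinders by McPhedran, Milton and Poladian \cite{MM,MPM}. We prove a version for general shapes by two-sided energy bounds, in the spirit of the network approximation of Berlyand and Kolpakov \cite{BK}.

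We also determine the size of the gradients of the modes (Theorems \ref{thm:first} and \ref{thm:higher}). The main step is a Lipschitz estimate for the conductivity equation with constant $C/(\sqrt\varepsilon+\delta)$. For disks, such estimates are due to Ammari, Kang, Lee, Lee and Lim \cite{AKL,AKLLL}; see also \cite{DL}. For general shapes, the gradient is bounded at fixed contrast \cite{LV} and is of order $\varepsilon^{-1/2}$ for perfect conductors \cite{Yun,BLY}; see the survey \cite{DY}. We are not aware of an earlier estimate for general shapes that is sharp in both parameters. Our proof bounds the Neumann--Poincar\'e operator in the maximum norm by a viewing angle, as in C.~Neumann's classical method for convex domains, and keeps track of a gain of order $\sqrt\varepsilon$.

Section \ref{sec:setup} describes the problem and the geometry. Section \ref{sec:pre} reduces the system to the resonators. The frequencies are studied in Section \ref{sec:res} and the gradients in Section \ref{sec:blow}. The Appendix proves the network estimate.

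\section{Mathematical set-up}\label{sec:setup}

Let $N\ge2$ and $\alpha\in(0,1)$. Let $D_1,\dots,D_N\subset\R^2$ be rigid copies of fixed bounded simply connected $C^{2,\alpha}$ domains, with disjoint closures. Put $D=\bigcup_iD_i$ and $\Omega=\R^2\setminus\overline D$, and let $\chi_i$ be the indicator of $D_i$. The wave speeds $v$ in $\Omega$ and $v_b$ in $D$ are fixed, and $k=\omega/v$, $k_b=\omega/v_b$. We study
\begin{equation}\label{eq:sys}
\begin{cases}
(\Delta+k^2)u=0\ \text{ in }\Omega,\qquad (\Delta+k_b^2)u=0\ \text{ in }D,\\
u|_+=u|_-,\qquad \delta\,\partial_\nu u|_+=\partial_\nu u|_-\ \text{ on }\partial D,\\
u\ \text{is outgoing}.
\end{cases}
\end{equation}
Here $\nu$ points out of $D$, and $+$, $-$ denote exterior and interior traces.

Fix $L$ with $\overline D\subset B_{L/4}$, and write $H_n$ for the Hankel function $H_n^{(1)}$. The outgoing Dirichlet-to-Neumann map $T_k$ on $\partial B_L$ multiplies the $n$th Fourier mode by $kH_{|n|}'(kL)/H_{|n|}(kL)$. The map $T_0$ multiplies it by $-|n|/L$. Then \eqref{eq:sys} means that, for all $\varphi\in H^1(B_L)$,
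\begin{equation}\label{eq:weak}
\int_D(\nabla u\cdot\nabla\varphi-k_b^2u\varphi)+\delta\int_{B_L\setminus D}(\nabla u\cdot\nabla\varphi-k^2u\varphi)-\delta\int_{\partial B_L}(T_ku)\varphi=0.
\end{equation}
This type of formulation was used for high-contrast resonators in \cite{FCA}.

\begin{defn}
A number $\omega$ with $\operatorname{Re}\omega>0$ is a \emph{resonant frequency} if \eqref{eq:weak} has a nonzero solution $u\in H^1(B_L)$, called a \emph{resonant mode}. Its multiplicity is its algebraic multiplicity as a characteristic value of the holomorphic Fredholm family \eqref{eq:weak}.
\end{defn}

The resonators come close at finitely many gaps $e$, each joining two different resonators $D_{e^+}$ and $D_{e^-}$. We make three assumptions, with fixed constants $R_0\in(0,1)$ and $K,d_0>0$.

\begin{itemize}
\item[(G1)] Each gap has Cartesian coordinates in which the part of $D$ in the square $\{|x_1|,|x_2|<2R_0\}$ consists of
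\[
\{x_2>\varepsilon_e/2+\Hc_e^+(x_1)\}\subset D_{e^+}\quad\text{and}\quad\{x_2<-\varepsilon_e/2+\Hc_e^-(x_1)\}\subset D_{e^-}.
\]
These squares are disjoint and lie in $B_{L/4}$. The functions $\Hc_e^\pm$ vanish at $0$ with their first derivatives, and
\[
\|\Hc_e^\pm\|_{C^{2,\alpha}}\le K,\quad|\Hc_e^\pm|\le R_0/2,\quad\Hc_e^+-\Hc_e^-\ge x_1^2/K,\quad\varepsilon/K\le\varepsilon_e\le\varepsilon.
\]
\item[(G2)] Let $\Omega_e(t)$ be the part of $\Omega$ in the square with $|x_1|<t$, and let $\Gamma_e^\pm(t)$ be its upper and lower arcs. Put $\Omega(t)=\bigcup_e\Omega_e(t)$, and let $\Gamma(t)$ be the union of all these arcs. Every point of $\partial D_i\setminus\Gamma(R_0/2)$ is at distance at least $d_0$ from the other resonators.
\item[(G3)] The graph with the resonators as vertices and the gaps as edges is connected.
\end{itemize}
The vertical width of the gap $e$ is
\[
h_e(x_1)=\varepsilon_e+\Hc_e^+(x_1)-\Hc_e^-(x_1)=\varepsilon_e+\lambda_ex_1^2+O(|x_1|^{2+\alpha}),
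\]
where $\lambda_e$ is the average of the two curvatures.

Constants $C,c>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the shapes and on $\alpha,L,R_0,K,d_0,v,v_b$. Throughout, $\delta>0$ and $\varepsilon>0$ lie below thresholds depending on the same data, and are otherwise unrelated. The symbol $o(1)$ refers to $(\delta,\varepsilon)\to(0,0)$. We set
\begin{equation}\label{eq:par}
\eta=\sqrt\varepsilon+\delta,\qquad\sigma=\sqrt\varepsilon+\delta|\ln\delta|,\qquad g=\frac\delta\sigma,\qquad\beta=g+\varepsilon^{\alpha/2}.
\end{equation}
All four quantities are $o(1)$, since $g\le1/|\ln\delta|$. The \emph{resistance} of the gap $e$ is
\begin{equation}\label{eq:Re}
\Rc_e=r_e+\frac2\pi|\ln\eta|,\qquad r_e=\frac{\sqrt{\lambda_e\varepsilon_e}}{\pi\delta}.
\end{equation}
We shall use the elementary relations
\begin{equation}\label{eq:elem}
\Rc_e\asymp\frac1g,\qquad\sigma\le C\beta,\qquad 1+r_e\eta^\alpha\le C\frac\beta g\le C\frac\eta\delta.
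\end{equation}
The first follows from $|\ln\eta|=|\ln\delta|-\ln(1+\sqrt\varepsilon/\delta)$. The second follows from $\sigma/g\le2\sqrt\varepsilon/g+\delta\ln^2\delta$. For the third, distinguish the cases $\delta\le\sqrt\varepsilon$ and $\delta>\sqrt\varepsilon$, and note that $\varepsilon^{\alpha/2}|\ln\eta|\le C$.

\section{Preliminaries}\label{sec:pre}

For $u\in H^1(D)$, let $\Pc u$ be the extension of $u$ that is harmonic in $\Omega$ and bounded at infinity. It has the least Dirichlet integral among all extensions. Put $m(u)=\Pc u(\infty)$, so that $m_i=m(\chi_i)$ is the harmonic measure of $\partial D_i$ at infinity. Let $\Gc$ be the Green function of $\Omega$ with pole at infinity, extended by zero to $D$. Then
\[
\Gc(x)=\frac1{2\pi}\ln\frac{|x|}{\capa(D)}+O(|x|^{-1}),
\]
where $\capa(D)\asymp1$ is the logarithmic capacity.

\begin{lem}\label{lem:ext}
We have $\|\Gc\|_{L^\infty(B_L)}\le C$ and
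\[
\|\Pc u\|_{L^4(B_L)}+\|\Pc u\|_{L^2(\partial B_L)}\le C\|u\|_{H^1(D)}.
\]
If $f\in L^4(\Omega)$ is supported in $B_L$, and $\psi$ is the bounded solution of $-\Delta\psi=f$ in $\Omega$ with $\psi=0$ on $\partial D$, then $\|\nabla\psi\|_{L^\infty(\Omega)}\le C\|f\|_{L^4}$.
\end{lem}

\begin{proof}
Let $\Gc_i$, $\Pc_i$, $\psi_i$ be the corresponding objects for the exterior of $D_i$ alone, where $\psi_i$ has source $|f|$. Their estimates do not involve $\varepsilon$. By the maximum principle, in $\Omega$ we have
\[
0\le\Gc\le\Gc_1,\qquad|\Pc u|\le\sum_i\Pc_i|u|,\qquad|\psi|\le\min_i\psi_i.
\]
The first two assertions follow, since $\|\Pc_i|u|\|_{H^1(B_L)}\le C\|u\|_{H^1(D_i)}$. The $W^{2,4}$ estimate for $\psi_i$ gives $|\psi(x)|\le C\|f\|_{L^4}\min\{1,\dist(x,D)\}$. The interior gradient estimate on the ball of radius $\min\{1,\dist(x,D)\}$ about $x$ gives the last assertion.
\end{proof}

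All forms below are bilinear. We define
\[
E(u,\varphi)=\int_D\nabla u\cdot\nabla\varphi+\delta\int_\Omega\nabla\Pc u\cdot\nabla\Pc\varphi,\qquad E(u)=E(u,\bar u).
\]
As spectral parameter we use $z=k_b^2\in\mathbb C\setminus(-\infty,0]$. With Euler's constant $\gamma$, put
\[
\ell(\zeta)=\ln\frac\zeta2+\gamma-\frac{\ri\pi}2,\qquad\Theta=\frac{2\pi}{\ell(k\capa(D))}.
\]

\begin{lem}\label{lem:red}
There is $z_0>0$ such that, for $|z|<z_0$, problem \eqref{eq:weak} is equivalent, with multiplicities, to finding $u\in H^1(D)$ with
\begin{equation}\label{eq:red}
E(u,\varphi)-z\int_Du\varphi-\delta\,\Yc_z(u,\varphi)=0\qquad\text{for all }\varphi\in H^1(D).
\end{equation}
Here $\Yc_z$ is holomorphic in $z$, and
\begin{equation}\label{eq:Y}
|\Yc_z(u,\varphi)-\Theta\,m(u)m(\varphi)|\le C|k^2\ln k|\,\|u\|_{H^1(D)}\|\varphi\|_{H^1(D)}.
\end{equation}
The mode in $B_L$ is $\Pc u+\tilde u$, where $\|\tilde u\|_{H^1(B_L)}\le C|\Theta|\,\|u\|_{H^1(D)}$.
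\end{lem}

\begin{proof}
Let $\zeta=kL$ and $s_n=\zeta H_{n-1}(\zeta)/H_n(\zeta)$. The recurrence relations give
\[
\zeta H_n'/H_n=-n+s_n,\qquad s_{n+1}=\zeta^2/(2n-s_n)\qquad(n\ge1).
\]
The expansions of $H_0$ and $H_1$ at the origin give $s_1=O(\zeta^2\ln\zeta)$ and $\zeta H_0'/H_0=1/\ell(\zeta)+O(\zeta^2)$. By induction, $|s_n|\le|\zeta|^2$ for $n\ge2$.

Write $\langle U\rangle$ for the mean of $U$ on $\partial B_L$, and put $\|U\|_*=\|U\|_{L^2(B_L\setminus D)}+\|U\|_{L^2(\partial B_L)}$. Define
\begin{align*}
X(U,\varphi)&=\int_{B_L\setminus D}\nabla U\cdot\nabla\varphi-\int_{\partial B_L}(T_0U)\varphi,\\
Y_z(U,\varphi)&=k^2\int_{B_L\setminus D}U\varphi+\int_{\partial B_L}((T_k-T_0)U)\varphi.
\end{align*}
With $\theta=2\pi/\ell(kL)$, the preceding estimates show that
\begin{equation}\label{eq:Yfull}
Y_z(U,\varphi)=\theta\langle U\rangle\langle\varphi\rangle+O(k^2\ln k)\|U\|_*\|\varphi\|_*.
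\end{equation}

Let $V_0$ be the space of functions in $H^1(B_L)$ that vanish in $D$. By the Poincar\'e inequality in $B_L$ for functions vanishing on $D_1$, the form $X$ is uniformly coercive on $V_0$. Moreover $X(\Pc u,\varphi)=0$ for $\varphi\in V_0$. Write the unknown as $U=\Pc u+\tilde u$ with $\tilde u\in V_0$. Testing \eqref{eq:weak} with $\varphi\in V_0$ gives
\[
X(\tilde u,\varphi)-Y_z(\tilde u,\varphi)=Y_z(\Pc u,\varphi).
\]
For small $|z|$, this determines $\tilde u$ uniquely and holomorphically. The bound on $\tilde u$ follows from Lemma \ref{lem:ext} and $|\theta|\asymp|\Theta|$. Testing with $\Pc\varphi$ gives \eqref{eq:red}, with $\Yc_z(u,\varphi)=Y_z(U,\Pc\varphi)$. Eliminating an invertible block preserves multiplicities.

Finally, $\partial_r\Gc-T_0\Gc=1/(2\pi L)$ on $\partial B_L$, so $X(\tilde u,\Gc)=\langle\tilde u\rangle$. Also $\langle\Pc u\rangle=m(u)$. Taking $\varphi=\Gc$ above, we obtain
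\[
\langle U\rangle=m(u)+\theta\langle U\rangle\langle\Gc\rangle+O(k^2\ln k)\|u\|_{H^1(D)}.
\]
Since $\langle\Gc\rangle=\frac1{2\pi}\ln(L/\capa(D))$, we have $\theta/(1-\theta\langle\Gc\rangle)=\Theta$. Now \eqref{eq:Y} follows from \eqref{eq:Yfull}.
\end{proof}

To count frequencies, we use the operator Rouch\'e theorem of Gohberg and Sigal \cite{GS}. Let $A(z)$ and $A(z)+S(z)$ be holomorphic Fredholm families near the closure of a bounded simply connected domain with piecewise smooth boundary. If $A$ is invertible and $\|A^{-1}S\|<1$ on the boundary, then the two families have equally many characteristic values inside, counted with multiplicity.

We also need functions interpolating across the gaps. Put
\[
\pi_e(x)=\frac{x_2+\varepsilon_e/2-\Hc_e^-(x_1)}{h_e(x_1)}.
\]
There are Lipschitz functions $p_1,\dots,p_N$, supported in $B_L$, with the following properties. In $D$ we have $p_i=\chi_i$. In $\Omega_e(R_0)$ we have $p_{e^+}=\pi_e$ and $p_{e^-}=1-\pi_e$, and the other $p_i$ vanish. Outside $\Omega(R_0)$ we have $|\nabla p_i|\le C$. To construct them, glue these expressions to $(1-C\dist(x,D_i))_+$ by a cutoff in each square, using (G2).

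\section{The analysis of the resonances}\label{sec:res}

Let $\bc(u)\in\mathbb C^N$ be the vector of the means of $u$ over $D_1,\dots,D_N$. By the Poincar\'e inequality,
\begin{equation}\label{eq:poin}
\Big\|u-\sum_i\bc_i(u)\chi_i\Big\|_{H^1(D)}^2\le CE(u).
\end{equation}
Define the symmetric matrices $\Lc$ and $\Mc$ by
\[
\Lc b\cdot b=Q(b)=\sum_e\frac{(b_{e^+}-b_{e^-})^2}{\Rc_e}\quad(b\in\R^N),\qquad\Mc=\operatorname{diag}(|D_1|,\dots,|D_N|).
\]
Let $0=\mu_1<\mu_2\le\dots\le\mu_N$ be the eigenvalues of $\Mc^{-1}\Lc$. By (G3) and \eqref{eq:elem}, $\mu_j\asymp g$ for $j\ge2$. The following comparison of $E$ with the network is proved in the Appendix.

\begin{prop}\label{prop:net}
{\rm(a)} For real $u\in H^1(D)$, we have $Q(\bc(u))\le(1+C\beta)E(u)$.

{\rm(b)} There is a linear map $b\mapsto\Phi_b$ from $\R^N$ to $H^1(D)$ such that
\[
\Big\|\Phi_b-\sum_ib_i\chi_i\Big\|_{L^2(D)}\le Cg|b|,\quad E(\Phi_b)\le(1+C\beta)Q(b),\quad\delta\int_\Omega|\nabla\Pc\Phi_b|^2\le C\frac\eta\delta g^2|b|^2.
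\]
\end{prop}

\begin{lem}\label{lem:eig}
Let $0=\Lambda_1<\Lambda_2\le\cdots$ be the eigenvalues of the form $E$ in $L^2(D)$. Then $\Lambda_j=\mu_j(1+O(\beta))$ for $2\le j\le N$, and $\Lambda_{N+1}\ge c$.
\end{lem}

\begin{proof}
We use the min-max principle. The bound on $\Lambda_{N+1}$ follows from \eqref{eq:poin} on the subspace $\bc(u)=0$. Since $\|\Phi_b\|_{L^2(D)}^2=(1+O(g))\Mc b\cdot b$, Proposition \ref{prop:net}(b) gives $\Lambda_j\le(1+C\beta)\mu_j\le Cg$. If $u$ is a real combination of the first $j$ eigenfunctions, then \eqref{eq:poin} gives $\Mc\bc(u)\cdot\bc(u)\ge(1-Cg)\|u\|_{L^2(D)}^2$. Thus $\bc$ is injective on their span, and Proposition \ref{prop:net}(a) gives $\mu_j\le(1+C\beta)\Lambda_j$.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{thm:freq}
Assume {\rm(G1)--(G3)}. There are $\omega_0,\delta_0,\varepsilon_0>0$ such that, for all $0<\delta<\delta_0$ and $0<\varepsilon<\varepsilon_0$, the half-disk $\{\operatorname{Re}\omega>0,\ |\omega|<\omega_0\}$ contains exactly $N$ resonant frequencies of \eqref{eq:sys}, counted with multiplicity. They can be labeled as follows.

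{\rm(i)} The frequency $\omega_1$ is simple and $\omega_1=\hat\omega(1+O(\sigma))$, where $\hat\omega$ is the unique root in the half-disk of
\begin{equation}\label{eq:hat}
\frac{\hat\omega^2}{v_b^2}|D|\Big(\ln\frac{\hat\omega\capa(D)}{2v}+\gamma-\frac{\ri\pi}2\Big)+2\pi\delta=0.
\end{equation}
Its mode $u_1$ can be normalized to have mean $1$ over $D$, and then $\|u_1-1\|_{H^1(D)}\le C\sigma/|\ln\delta|$.

{\rm(ii)} For $2\le j\le N$,
\[
\omega_j=v_b\sqrt{\mu_j}\,(1+O(\beta)).
\]
Every corresponding mode $u_j$ with $\|u_j\|_{L^2(D)}=1$ satisfies
\[
\Big\|u_j-\sum_i\bc_i(u_j)\chi_i\Big\|_{H^1(D)}\le Cg^{1/2},\qquad\big|(\Lc-\omega_j^2v_b^{-2}\Mc)\bc(u_j)\big|\le C\beta^{1/2}g.
\]
\end{thm}

\begin{proof}
\emph{Step 1. Localization.} Decrease $z_0$ so that $z_0\le\Lambda_{N+1}/2$, and put $\omega_0=v_b\sqrt{z_0}$. Equip $H^1(D)$ with the norm $(E(u)+\|u\|_{L^2(D)}^2)^{1/2}$, which dominates the usual one. The first two terms of \eqref{eq:red} define a diagonal operator with entries $(\Lambda_j-z)/(\Lambda_j+1)$. For $|z|<z_0$, its inverse has norm at most $C/\min_{j\le N}|z-\Lambda_j|$. The third term has norm at most $C\delta$, by \eqref{eq:Y} and Lemma \ref{lem:ext}. Hence, for a large constant $C_1$, all characteristic values lie in the disks $|z-\Lambda_j|<C_1\delta$, $1\le j\le N$.

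Since $\delta=\sigma g$ and $\Lambda_j\asymp g$, the disks with $j\ge2$ avoid the first disk and the cut $(-\infty,0]$. Apply the operator Rouch\'e theorem to each component of their union. This yields exactly $N-1$ characteristic values, which can be labeled so that $z_j=\Lambda_j+O(\delta)$. Lemma \ref{lem:eig} and $\sigma\le C\beta$ give the formula in (ii).

\emph{Step 2. The first frequency.} Let $|z|\le C_1\delta$, and write $u=t+w$ with $t$ constant and $\int_Dw=0$. On functions of mean zero, $E(w)\ge cg\|w\|_{H^1(D)}^2$, while the other terms of \eqref{eq:red} are $O(\delta)\|w\|_{H^1(D)}^2$. Testing with such functions therefore determines $w=t\,w(z)$ uniquely and holomorphically, with
\begin{equation}\label{eq:w}
\|w(z)\|_{H^1(D)}\le C\delta|\Theta|/g=C\sigma|\Theta|.
\end{equation}
Testing with $\varphi=1$ leaves the scalar equation
\begin{equation}\label{eq:scalar}
z|D|+\delta\,\Theta\big(1+O(\sigma|\Theta|+|k\ln k|^2)\big)=0.
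\end{equation}
Any root satisfies $|z\ln z|\asymp\delta$. Hence $\Theta=-4\pi|\ln\delta|^{-1}(1+o(1))$, and
\[
z=z_*(1+o(1)),\qquad z_*=\frac{4\pi\delta}{|D|\,|\ln\delta|}.
\]
On the disk $|z-z_*|\le z_*/2$, the function $F(z)=z|D|+\delta\Theta$ satisfies $F=|D|(z-z_*)+o(z_*)$ and $F'=|D|+o(1)$. The left side of \eqref{eq:scalar} differs from $F$ there by $O(\sigma z_*)$, because $z_*\ln^2z_*\le C\delta|\ln\delta|$. By Rouch\'e's theorem, \eqref{eq:scalar} has exactly one root $z_1$, and it is simple. The same localization applies to the zeros of $F$ in $|z|<z_0$, so $F$ has exactly one zero $\hat z$. The estimate on $F'$ gives $|z_1-\hat z|\le C\sigma z_*$. As $F=0$ is \eqref{eq:hat}, part (i) follows from this and \eqref{eq:w}.

\emph{Step 3. The other modes.} Let $u=u_j$ with $j\ge2$. Taking $\varphi=\bar u$ in \eqref{eq:red} gives $E(u)\le Cg+C\delta(1+E(u))$. Thus $E(u)\le Cg$, and \eqref{eq:poin} gives the first bound.

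By Proposition \ref{prop:net}(a), the form
\[
Z(u,\varphi)=(1+C\beta)E(u,\varphi)-\Lc\bc(u)\cdot\bc(\varphi)
\]
is nonnegative. Let $b$ be a real unit vector. Part (b) gives $Z(\Phi_b,\Phi_b)\le C\beta g$. Since $Z(u,\bar u)\le Cg$, the Cauchy--Schwarz inequality yields $|Z(u,\Phi_b)|\le C\beta^{1/2}g$. On the other hand, \eqref{eq:red} and part (b) give
\[
E(u,\Phi_b)=z_j\Mc\bc(u)\cdot b+O(g^2+\delta),\qquad\Lc\bc(u)\cdot\bc(\Phi_b)=\Lc\bc(u)\cdot b+O(g^2).
\]
Since $g^2+\delta\le C\beta g$, the second bound follows.
\end{proof}

\begin{cor}\label{cor:pair}
For two resonators with one gap, write $\varepsilon_e=\varepsilon$ and $\lambda_e=\lambda$. Then
\[
\omega_2^2=v_b^2\Big(\frac1{|D_1|}+\frac1{|D_2|}\Big)\frac{\pi\delta}{\sqrt{\lambda\varepsilon}+2\delta|\ln(\sqrt\varepsilon+\delta)|}\,(1+O(\beta)).
\]
In particular, if $\delta\to0$ and $\sqrt\varepsilon/(\delta|\ln\delta|)\to s\in[0,\infty)$, then
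\[
\omega_2^2\,|\ln\delta|\longrightarrow v_b^2\Big(\frac1{|D_1|}+\frac1{|D_2|}\Big)\frac{\pi}{2+s\sqrt\lambda}.
\]
\end{cor}

\begin{proof}
Here $\mu_2=(|D_1|^{-1}+|D_2|^{-1})/\Rc_e$. In the stated limit, $|\ln\eta|/|\ln\delta|\to1$.
\end{proof}

\begin{rem}
For a symmetric pair, keeping only $\ln(\hat\omega/v)$ in the bracket of \eqref{eq:hat} gives the equation for the first frequency in \cite[Theorem 4.1]{DLX}. Replacing $\Rc_e$ by $r_e$ gives the small-gap formula for the second frequency there. The ratio $\Rc_e/r_e$ tends to $1$ if and only if $\sqrt\varepsilon/(\delta|\ln\delta|)\to\infty$. This includes the scalings $\varepsilon\asymp\delta^p$, $0<p<2$, considered in \cite{DLX}. The additional term in $\Rc_e$ is the energy needed, inside the two resonators, to funnel the flux into an arc of length about $\eta$.
\end{rem}

\section{Blow-up analysis}\label{sec:blow}

We keep the assumptions and normalizations of Theorem \ref{thm:freq}.

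\begin{thm}\label{thm:first}
The first mode satisfies
\[
\|\nabla u_1\|_{L^\infty(B_{L/2})}\le\frac{C}{(\sqrt\varepsilon+\delta)|\ln\delta|}.
\]
Suppose that $\max_i\big|m_i-|D_i|/|D|\big|\ge s>0$. Then, for $\delta$ and $\varepsilon$ below thresholds that also depend on $s$,
\[
\|\nabla u_1\|_{L^\infty(\Omega(R_0))}\ge\frac{c(s)}{(\sqrt\varepsilon+\delta)|\ln\delta|},\qquad c(s)>0.
\]
\end{thm}

\begin{rem}
The hypothesis holds for two disks of radii $\varrho_1\ne\varrho_2$. In bipolar coordinates their boundaries are $\xi=\xi_1$ and $\xi=-\xi_2$, with $\varrho_1\sinh\xi_1=\varrho_2\sinh\xi_2$. Hence $m_1=\xi_2/(\xi_1+\xi_2)\to\varrho_1/(\varrho_1+\varrho_2)$ as $\varepsilon\to0$, whereas $|D_1|/|D|=\varrho_1^2/(\varrho_1^2+\varrho_2^2)$. The hypothesis fails for a symmetric pair, and we claim no lower bound in that case.
\end{rem}

\begin{thm}\label{thm:higher}
For $2\le j\le N$,
\[
\|\nabla u_j\|_{L^\infty(\Omega(R_0))}\asymp\|\nabla u_j\|_{L^\infty(B_{L/2})}\asymp\frac1{(\sqrt\varepsilon+\delta)(\sqrt\varepsilon+\delta|\ln\delta|)}.
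\]
\end{thm}

\begin{rem}
The rate $1/\varepsilon$ of \cite[Theorem 5.2]{DLX} is thus attained when $\sqrt\varepsilon\ge\delta|\ln\delta|$. The rate is $1/(\sqrt\varepsilon\,\delta|\ln\delta|)$ when $\delta\le\sqrt\varepsilon\le\delta|\ln\delta|$, and it is $1/(\delta^2|\ln\delta|)$ when $\sqrt\varepsilon\le\delta$.
\end{rem}

\subsection{Main ingredient and proofs of Theorems \ref{thm:first} and \ref{thm:higher}}

Let $a=1$ in $D$ and $a=\delta$ in $\Omega$. Both theorems follow from one estimate.

\begin{prop}\label{prop:lip}
Let $f\in L^4(B_L)$, and let $u\in H^1(B_L)$ solve $-\operatorname{div}(a\nabla u)=af$ in $B_L$. Put
\[
\Sc=\delta^{-1}\|f\|_{L^4(D)}+\|f\|_{L^4(B_L\setminus D)}+\|u\|_{L^2(B_L\setminus B_{L/2})},\qquad q_i=E(u|_D,\chi_i).
\]
Then
\begin{equation}\label{eq:up}
\|\nabla u\|_{L^\infty(B_{L/2})}\le\frac{C\Sc}{\sqrt\varepsilon+\delta}.
\end{equation}
Moreover, for $0<t\le R_0$,
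\begin{equation}\label{eq:low}
|q|/\delta\le Ct\big(\|\nabla u\|_{L^\infty(\Omega(t))}+\Sc\big)+C\Sc(\eta/t)^{1/2}.
\end{equation}
\end{prop}

With $f=0$, \eqref{eq:up} is the estimate for the conductivity equation mentioned in the Introduction. We prove the proposition in Subsection \ref{sub:proof}. A mode satisfies its hypothesis with $f=k_b^2u$ in $D$ and $f=k^2u$ outside. By \eqref{eq:red},
\begin{equation}\label{eq:q}
q_i=z\int_{D_i}u+\delta\,\Yc_z(u,\chi_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Theorem \ref{thm:freq}, $|z_j|\asymp g$, $\|u_j\|_{H^1(D)}\le C$ and $|\bc(u_j)|\ge c$. Lemmas \ref{lem:ext} and \ref{lem:red} give $\|u_j\|_{L^4(B_L)}\le C$. Thus $\Sc\le C(g/\delta+1)\le C/\sigma$, and \eqref{eq:up} is the upper bound.

By \eqref{eq:q}, $|q|\ge cg-C\delta$, so $|q|/\delta\ge c/\sigma$. Take $t=M\eta$ in \eqref{eq:low}, with $M$ a constant so large that the last term is at most $c/(2\sigma)$. For small $\eta$, this gives $\|\nabla u_j\|_{L^\infty(\Omega(M\eta))}\ge c/(\eta\sigma)$.
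\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Apply Proposition \ref{prop:lip} to $u_1-1$, which has the same $f$ and $q$ as $u_1$. Here $|z_1|\asymp\delta/|\ln\delta|$ and $|\Theta|\asymp1/|\ln\delta|$. Lemmas \ref{lem:ext} and \ref{lem:red} and \eqref{eq:w} give $\|u_1-1\|_{L^4(B_L)}\le C/|\ln\delta|$. Thus $\Sc\le C/|\ln\delta|$, and the upper bound follows.

From \eqref{eq:q}, \eqref{eq:Y}, \eqref{eq:w} and \eqref{eq:scalar},
\[
q_i=z_1|D_i|+\delta\Theta m_i+O(\sigma|z_1|)=z_1|D|\Big(\frac{|D_i|}{|D|}-m_i+O(\sigma)\Big).
\]
Hence $|q|/\delta\ge cs/|\ln\delta|$ once $\sigma$ is small compared with $s$. We conclude from \eqref{eq:low} as before, with $M=C/s^2$.
\end{proof}

\subsection{Auxiliary lemmas}

The first lemma bounds the energy outside the resonators. The bound is free of the logarithm present in the total energy, and this is what makes \eqref{eq:up} sharp.

\begin{lem}\label{lem:energy}
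Let $w\in H^1(D)$ be real, and suppose that $|E(w,\varphi)|\le\delta\|\varphi\|_{H^1(D)}$ for all $\varphi$. Then $\|\nabla\Pc w\|_{L^2(\R^2)}^2\le C\eta$.
\end{lem}

\begin{proof}
Put $q_i=E(w,\chi_i)$, so that $\sum_iq_i=0$ and $|q|\le C\delta$. Let $W$ solve $E(W,\varphi)=q\cdot\bc(\varphi)$ for all $\varphi$. By \eqref{eq:poin},
\[
|E(w-W,\varphi)|=\Big|E\Big(w,\varphi-\sum_i\bc_i(\varphi)\chi_i\Big)\Big|\le C\delta E(\varphi)^{1/2}.
\]
Thus $E(w-W)\le C\delta^2$, and $\|\nabla\Pc(w-W)\|_{L^2(\R^2)}^2\le C\delta\le C\eta$.

Choose $b$ with $\Lc b=q$ and $\sum_ib_i=0$. Then $|b|\le C\delta/g$ and $Q(b)=q\cdot b\le C\delta^2/g$. By Proposition \ref{prop:net}(a),
\[
E(W)=\Lc b\cdot\bc(W)\le Q(b)^{1/2}\big((1+C\beta)E(W)\big)^{1/2}.
\]
Hence $E(W)\le(1+C\beta)Q(b)\le C\delta\sigma\le C\eta$, which bounds the integral over $D$. By part (b), $q\cdot\bc(\Phi_b)=Q(b)+O(\delta^2)$. Therefore, using \eqref{eq:elem},
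\[
E(W-\Phi_b)=E(W)-2q\cdot\bc(\Phi_b)+E(\Phi_b)\le C\beta Q(b)+C\delta^2\le C\eta\delta.
\]
Part (b) also gives $\delta\int_\Omega|\nabla\Pc\Phi_b|^2\le C\eta\delta$. It follows that $\int_\Omega|\nabla\Pc W|^2\le C\eta$.
\end{proof}

For $x\in\partial D_i$, let $d(x)=\min\{d_1,\dist(x,D\setminus D_i)\}$. Here $d_1$ is a fixed constant, so small that $\partial D_i$ is a graph in $B_{d_1}(x)$. The function $d$ is $1$-Lipschitz on each $\partial D_i$. It is comparable to $\varepsilon+x_1^2$ on $\Gamma(R_0)$ and to $1$ elsewhere.

For fixed $\delta$ and $\varepsilon$, the solution in Proposition \ref{prop:lip} is locally $W^{2,4}$ up to $\partial D$ from each side, by the classical theory of transmission problems. We need the following uniform version.

\begin{lem}\label{lem:local}
Let $u$ and $f$ be as in Proposition \ref{prop:lip}, let $x\in\partial D$, and put $r=d(x)/2$. Then
\[
\big|\nabla u|_+(x)\big|\le C\big(r^{-1}\|\nabla u\|_{L^2(B_r(x))}+r^{1/2}\|f\|_{L^4(B_r(x))}\big).
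\]
\end{lem}

\begin{proof}
Rescale to $r=1$ and subtract the mean of $u$. The ball meets a single interface, which is uniformly $C^2$. Let $\zeta$ be a cutoff in the ball. Then
\[
\partial_\nu(\zeta u)|_-=\delta\,\partial_\nu(\zeta u)|_++(1-\delta)u\,\partial_\nu\zeta.
\]
Let $A_\pm$ be the $W^{2,p}$ norms of $\zeta u$ on the two sides, and put $A_0=\|u\|_{W^{1,p}(\operatorname{supp}\zeta)}+\|f\|_{L^p}$. The $W^{2,p}$ estimates \cite{ADN} for the Neumann problem inside and the Dirichlet problem outside give
\[
A_-\le C\delta A_++CA_0,\qquad A_+\le CA_-+CA_0.
\]
For small $\delta$, we obtain $A_++A_-\le CA_0$. Apply this with $p=2$, then with $p=4$ and a smaller cutoff, and use the Sobolev embedding.
\end{proof}

The last lemma concerns the Neumann--Poincar\'e operator
\[
K^*\xi(x)=\int_{\partial D}\mathsf k(x,y)\xi(y)\,ds(y),\qquad\mathsf k(x,y)=\frac{(x-y)\cdot\nu(x)}{2\pi|x-y|^2}.
\]

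\begin{lem}\label{lem:np}
For $\xi\in L^\infty(\partial D)$,
\[
\|K^*\xi\|_{L^\infty(\partial D)}\le\Big(\frac12-\sqrt\varepsilon\Big)\|\xi\|_{L^\infty(\partial D)}+C\|\xi\|_{L^1(\partial D)}.
\]
\end{lem}

\begin{proof}
Fix $x\in\partial D_i$, and let $d=\dist(x,D\setminus D_i)$. It suffices to show that $\mathsf k(x,\cdot)$ is bounded by $C$ outside a set on which its absolute integral is at most $\frac12-\sqrt\varepsilon$. The kernel is bounded on $\partial D_i$, because $\partial D_i$ is $C^2$. Let $c_*>0$ be a small constant, to be fixed below. If $d\ge c_*^2$, the kernel is bounded everywhere.

Suppose that $d<c_*^2$. Then $x$ lies on an arc of a gap, and $d\ge c(\varepsilon+x_1^2)$. Take coordinates centered at the nearest point of the opposite arc, such that $x=(0,d)$. Near the origin, that arc is $y(s)=(s,b(s))$, with $|b(s)|\le Cs^2$ and $|b'(s)|\le C|s|$. All other points of $\partial D\setminus\partial D_i$ are at distance at least $c$ from $x$. At $x$ and at the nearest point, the two arcs have slopes $O(|x_1|+d)$ in the coordinates of (G1). Hence $\nu(x)=(\sin\vartheta,-\cos\vartheta)$ with $|\vartheta|\le C\sqrt d$. Put
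\[
n(s)=(y(s)-x)\cdot\nu(x)=s\sin\vartheta+(d-b(s))\cos\vartheta.
\]
For $|s|\ge c_*\sqrt d$, we have $|n(s)|\le Cs^2/c_*^2$, so the kernel is bounded. For $|s|<c_*\sqrt d$ and $c_*$ small, we have
\[
0<n(s)\le d+s\sin\vartheta+Cs^2,\qquad|x-y(s)|^2\ge(1-Cd)(s^2+d^2),\qquad|y'(s)|\le1+Cd.
\]
The term $s\sin\vartheta$ is odd and integrates to zero. Therefore
\begin{align*}
\int_{|s|<c_*\sqrt d}|\mathsf k(x,y)|\,ds(y)&\le\frac{1+Cd}{2\pi}\int_{-c_*\sqrt d}^{c_*\sqrt d}\frac{d+s\sin\vartheta+Cs^2}{s^2+d^2}\,ds\\
&\le\frac{1+Cd}{2\pi}\Big(\pi-2\arctan\frac{\sqrt d}{c_*}+C\sqrt d\Big)\le\frac12-\Big(\frac1{2\pi c_*}-C\Big)\sqrt d,
\end{align*}
with $C$ independent of $c_*$. Since $d\ge c\varepsilon$, a small choice of $c_*$ makes the right side at most $\frac12-\sqrt\varepsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lip}}\label{sub:proof}

We may assume that $u$ is real. Multiply $u$ by a cutoff equal to $1$ in $B_{2L/3}$ and supported in $B_{5L/6}$. By interior estimates in the annulus, this changes $f$ by at most $C\Sc$ in $L^4$, and only outside $D$. After normalization, we may thus assume that $u$ has compact support in $B_L$ and
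\[
\delta^{-1}\|f\|_{L^4(D)}+\|f\|_{L^4(\Omega)}\le1.
\]
It remains to prove \eqref{eq:up} and \eqref{eq:low} with $\Sc$ replaced by $1$.

\emph{Step 1. Energy.} Let $\psi$ be as in Lemma \ref{lem:ext}, extended by zero to $D$, and put $w=u-\psi=\Pc(u|_D)$. Test the equation with $\Pc\varphi$. Since $\int_\Omega\nabla\psi\cdot\nabla\Pc\varphi=0$, we obtain
\[
E(u|_D,\varphi)=\int_Df\varphi+\delta\int_\Omega f\,\Pc\varphi=O(\delta)\|\varphi\|_{H^1(D)}.
\]
Lemmas \ref{lem:ext} and \ref{lem:energy} now give
\begin{equation}\label{eq:split}
\|\nabla\psi\|_{L^\infty(\R^2)}\le C,\qquad\|\nabla w\|_{L^2(\R^2)}^2\le C\eta.
\end{equation}

\emph{Step 2. Proof of \eqref{eq:low}.} As $w$ is harmonic in $\Omega$, we have $q_i=\delta\int_\Omega\nabla w\cdot\nabla p_i$. In $\Omega_e(R_0)$ we have $|\nabla p_i|\le C/h_e$. Thus
\[
\int_{\Omega(t)}|\nabla p_i|\le Ct,\qquad\int_{\Omega\setminus\Omega(t)}|\nabla p_i|^2\le C/t.
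\]
Splitting the integral for $q_i$ accordingly and using \eqref{eq:split}, we get \eqref{eq:low}.

\emph{Step 3. An $L^1$ bound on the boundary.} Let $M_0=\|\nabla u|_+\|_{L^\infty(\partial D)}$, which is finite. By Lemma \ref{lem:local} and \eqref{eq:split},
\[
\big|\nabla u|_+(x)\big|\le C+Cd(x)^{-1}\|\nabla w\|_{L^2(B_{d(x)/2}(x))}.
\]
The points $x\in\partial D_i$ for which $B_{d(x)/2}(x)$ contains a given point have comparable values of $d(x)$, and they form a set of length $O(d(x))$. By Fubini's theorem,
\[
\int_{\partial D}d(x)^{-1}\|\nabla w\|_{L^2(B_{d(x)/2}(x))}^2\,ds(x)\le C\|\nabla w\|_{L^2(\R^2)}^2\le C\eta.
\]
Also $\int_{\partial D\setminus\Gamma(t)}d^{-1}\,ds\le C/t$. The Cauchy--Schwarz inequality on $\partial D\setminus\Gamma(t)$ gives
\begin{equation}\label{eq:L1}
\|\nabla u|_+\|_{L^1(\partial D)}\le C\big(tM_0+1+(\eta/t)^{1/2}\big),\qquad0<t\le R_0.
\end{equation}

\emph{Step 4. Two integral equations.} Let $G^0(x)=\frac1{2\pi}\ln|x|$, and let $S$ be its single-layer potential on $\partial D$. Recall that $\partial_\nu S[\xi]|_\pm=(\pm\frac12+K^*)\xi$. Put $\xi_1=\partial_\nu u|_+$. Since $u$ has compact support,
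\begin{equation}\label{eq:rep}
u=(1-\delta)S[\xi_1]-G^0*f.
\end{equation}
Averaging the normal derivatives from the two sides gives
\[
\tfrac{1+\delta}2\,\xi_1=(1-\delta)K^*\xi_1-\partial_\nu(G^0*f).
\]
Next let $\tau=(-\nu_2,\nu_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\xi_2=\partial_\tau u$. The compactly supported field $a\nabla u$ has divergence $-af$ and curl $(\delta-1)\xi_2\,ds$. Hence
\[
a\nabla u=-(1-\delta)\nabla^\perp S[\xi_2]-\nabla G^0*(af).
\]
Averaging the tangential components from the two sides gives
\[
\tfrac{1+\delta}2\,\xi_2=-(1-\delta)K^*\xi_2-\partial_\tau(G^0*(af)).
\]
This is a form of the duality by harmonic conjugation used in \cite{AKL}.

The two volume potentials have gradients bounded by $C$. Lemma \ref{lem:np} therefore gives, for $l=1,2$,
\[
\big(\delta+(1-\delta)\sqrt\varepsilon\big)\|\xi_l\|_{L^\infty(\partial D)}\le C\big(\|\xi_l\|_{L^1(\partial D)}+1\big).
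\]
Together with \eqref{eq:L1}, this yields
\[
\eta M_0\le C\big(tM_0+1+(\eta/t)^{1/2}\big).
\]
Choose $t=c\eta$, with $c$ small enough to absorb the first term on the right. Then $M_0\le C/\eta$.

By the transmission conditions, the interior trace of $\nabla u$ is also bounded by $M_0$. By \eqref{eq:rep}, $\nabla(u+G^0*f)$ is harmonic in $D$ and in $\Omega$, and tends to zero at infinity. The maximum principle gives $\|\nabla u\|_{L^\infty(\R^2)}\le M_0+C$, which proves \eqref{eq:up}. \qed

\appendix
\section{Appendix}

Here we prove Proposition \ref{prop:net}. For $b\in\R^N$, define the currents $J_e=(b_{e^+}-b_{e^-})/\Rc_e$. By \eqref{eq:elem} and (G3),
\begin{equation}\label{eq:J}
Q(b)=\sum_e\Rc_eJ_e^2\asymp|J|^2/g,\qquad|J|\le Cg|b|,\qquad\max_i|b_i-b_1|\le C|J|/g.
\end{equation}
Replacing $h_e$ by $\varepsilon_e+\lambda_ex_1^2$ changes $(h_e+s^2)^{-1}$ by at most $C|x_1|^\alpha/(\varepsilon+s^2+x_1^2)$. Hence, for $s\in\{0,\delta\}$,
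\begin{equation}\label{eq:I}
I_e(s):=\int_{-R_0}^{R_0}\frac{dx_1}{h_e+s^2}=\frac\pi{\sqrt{\lambda_e(\varepsilon_e+s^2)}}\big(1+O((\sqrt\varepsilon+s)^\alpha)\big).
\end{equation}

\begin{proof}[Proof of part {\rm(a)}]
Take $b=\bc(u)$. Let $\mathsf m_e^\pm$ be the probability measures on $\Gamma_e^\pm(R_0)$ with density
\[
\phi_e(x_1)=\frac1{I_e(\delta)(h_e(x_1)+\delta^2)}\le\frac C\eta
\]
with respect to $dx_1$. On $\partial D_i$, define the signed measure $\mathsf n_i=\sum_{e^+=i}J_e\mathsf m_e^+-\sum_{e^-=i}J_e\mathsf m_e^-$. Then
\begin{equation}\label{eq:three}
Q(b)=\sum_eJ_e\Big(\int u\,d\mathsf m_e^+-\int u\,d\mathsf m_e^-\Big)-\sum_i\int(u-b_i)\,d\mathsf n_i.
\end{equation}

Integrate $\partial_2\Pc u$ along vertical segments. Since $\int\phi_e^2h_e\,dx_1\le1/I_e(\delta)$, we obtain from \eqref{eq:I} and \eqref{eq:elem} that
\begin{equation}\label{eq:gap}
\Big|\int u\,d\mathsf m_e^+-\int u\,d\mathsf m_e^-\Big|^2\le\frac1{I_e(\delta)}\int_{\Omega_e(R_0)}|\nabla\Pc u|^2\le\Big(r_e+C\frac\beta g\Big)\delta\int_{\Omega_e(R_0)}|\nabla\Pc u|^2.
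\end{equation}

For $y\in\partial D_i$, let $\mathcal N_i(\cdot,y)$ be the Neumann function of $D_i$. It has mean zero and Laplacian $1/|D_i|$, and its normal derivative is the unit mass at $y$. It satisfies
\[
\mathcal N_i(x,y)=-\frac1\pi\ln|x-y|+O(1).
\]
Indeed, a Riemann map $F_i$ of $D_i$ onto the disk is a $C^1$ diffeomorphism of the closures, by Kellogg's theorem. The difference of $\mathcal N_i(x,y)$ and $-\frac1\pi\ln|F_i(x)-F_i(y)|$ solves a Neumann problem with bounded data independent of $y$, and has bounded mean.

The bound $\phi_e\le C/\eta$ gives $\int\ln_+(\eta/|x-y|)\,d\mathsf m_e^\pm(y)\le C$. Arcs of different gaps are separated. Therefore
\[
\iint\mathcal N_i\,d\mathsf n_i\,d\mathsf n_i\le\frac1\pi|\ln\eta|\sum_{e:\ i\in\{e^+,e^-\}}J_e^2+C|J|^2.
\]
The left side is the Dirichlet integral of $\int\mathcal N_i(\cdot,y)\,d\mathsf n_i(y)$, so Green's formula gives
\begin{equation}\label{eq:in}
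\Big|\int(u-b_i)\,d\mathsf n_i\Big|^2\le\iint\mathcal N_i\,d\mathsf n_i\,d\mathsf n_i\ \int_{D_i}|\nabla u|^2.
\end{equation}
Insert \eqref{eq:gap} and \eqref{eq:in} into \eqref{eq:three}, and apply the Cauchy--Schwarz inequality. Each gap has two ends, so
\[
Q(b)^2\le\Big(\sum_e\Rc_eJ_e^2+C\frac\beta g|J|^2\Big)E(u)\le(1+C\beta)Q(b)E(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
In the coordinates of the gap $e$, put
\[
\Psi_e(x)=-\frac1\pi\ln\max\{|x|/R_0,\eta\}\quad\text{for }|x|<R_0,
\]
and $\Psi_e=0$ elsewhere. On $D_i$, define
\[
\Phi_b=b_i-\sum_{e^+=i}J_e\Psi_e+\sum_{e^-=i}J_e\Psi_e.
\]
The $L^2$ bound follows from $\|\Psi_e\|_{L^2}\le C$ and \eqref{eq:J}. Also,
\begin{equation}\label{eq:inner}
\int_D|\nabla\Phi_b|^2\le\sum_eJ_e^2\int_{\R^2}|\nabla\Psi_e|^2=\frac2\pi|\ln\eta|\,|J|^2.
\end{equation}

We extend $\Phi_b$ to a Lipschitz function $\Phi$ on $\R^2$. In $\Omega_e(R_0)$, put $\Phi=\pi_e\Phi^++(1-\pi_e)\Phi^-$, where $\Phi^\pm(x_1)$ are the values on the two arcs. In the rest of $\Omega$, put $\Phi=b_1+\sum_i(b_i-b_1)p_i$. The definitions agree where they meet, because $\Psi_e=0$ for $|x|\ge R_0$.

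By \eqref{eq:Re}, we can write $\Phi^+-\Phi^-=J_e(r_e+s_e(x_1))$, where
\[
s_e=0\ \text{ for }|x_1|\le R_0\eta/2,\qquad0\le s_e\le C\ln(2+|x_1|/\eta),\qquad r_e+s_e\le\Rc_e.
\]
Using \eqref{eq:I} with $s=0$, we find
\begin{align*}
\delta\int_{\Omega_e(R_0)}|\partial_2\Phi|^2=\delta J_e^2\int_{-R_0}^{R_0}\frac{(r_e+s_e)^2}{h_e}\,dx_1&\le J_e^2\Big(r_e(1+C\varepsilon^{\alpha/2})+\frac{C\delta(r_e+1)}\eta\Big)\\
&\le J_e^2\Big(r_e+C\frac\beta g\Big).
\end{align*}
For the other derivative, we have
\[
|\partial_1\Phi|\le C|J_e|\Big(\frac{|x_1|}{g\,h_e}+\frac1{\eta+|x_1|}\Big),
\]
so $\int_{\Omega_e(R_0)}|\partial_1\Phi|^2\le CJ_e^2/g^2$. By \eqref{eq:J}, the Dirichlet integral over $\Omega\setminus\Omega(R_0)$ is at most $C|J|^2/g^2$. Since $\delta/g^2=\sigma/g\le C\beta/g$, the minimizing property of $\Pc$ gives
\[
\delta\int_\Omega|\nabla\Pc\Phi_b|^2\le\sum_er_eJ_e^2+C\frac\beta g|J|^2.
\]
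By \eqref{eq:elem} and \eqref{eq:J}, the right side is at most $C(\eta/\delta)g^2|b|^2$. Adding \eqref{eq:inner} gives $E(\Phi_b)\le(1+C\beta)Q(b)$.
\end{proof}

\end{document}
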